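\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal M}
\newcommand{\Db}{\overline D}
\newcommand{\Reg}{\mathbf{Reg}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Vector Energy, Mass Density and Large Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given nonpolar compact sets $K_1,\dots,K_d\subset\C$, weights $Q_1,\dots,Q_d$, an interaction matrix $C$ and reference measures $\nu_1,\dots,\nu_d$, we determine when the associated ensembles obey a large deviation principle governed by the weighted vector energy. The answer is an explicit condition on the $\nu_i$-masses of small discs, and it does not involve $C$. The sets may touch or overlap, with attractive interaction on the intersections, provided that the ensembles can be normalized and that $\langle Cu,u\rangle>0$ for every nonnegative combination $u\ne0$ of species whose sets have a common point. An example shows that this last proviso cannot be dropped. We also prove that the mass-density criterion $\Lambda^*$ of Stahl and Totik is necessary, and not only sufficient, for a measure to be regular.
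\end{abstract}

\section{Introduction and main results}

We give a necessary and sufficient condition for a large deviation principle (LDP) in the vector ensembles of Bloom, Levenberg and Wielonsky \cite{BLW1}. These ensembles have $d$ species of particles. The particles of species $i$ lie in a compact set $K_i\subset\C$, are integrated against a reference measure $\nu_i$, and feel an external field $Q_i$. Two particles of species $i$ and $j$ interact through the factor $|z-w|^{2c_{i,j}}$. The $\beta$-ensembles are of this form, and so are the Angelesco and Nikishin ensembles of multiple orthogonal polynomials \cite{K}. The expected rate function is the weighted vector energy $E_Q$ minus its minimum $E_Q^*$.

For one species the LDP goes back to Ben Arous and Guionnet \cite{BG}. Angelesco ensembles were treated in \cite{ESS}, where it is noted that the method adapts to Nikishin ensembles. The main theorem of \cite{BLW1} (Theorem 7.1 and Section 8 there) gives the LDP when $C=(c_{i,j})$ is positive semidefinite, the weights are continuous, each $\nu_i$ has a strong (rational) Bernstein-Markov property, and $c_{i,j}\ge0$ whenever $K_i$ meets $K_j$. Two nondegeneracy conditions from \cite{BKMW} are also assumed. The sign condition excludes Nikishin ensembles on touching intervals, whose densities are unbounded. One particular model of that kind was handled by Hardy and Kuijlaars \cite{HK2}. In the scalar case, \cite{BLW2} allows lower semicontinuous weights and unbounded sets, again under Bernstein-Markov hypotheses. Berman \cite{Be} characterized the reference measures for which the scalar LDP holds at all mean-field temperatures with a continuously varying rate function. This is a stronger requirement than the LDP considered here. He also related the LDP to the Bernstein-Markov property for measures on the real line.

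Our main result is Theorem \ref{ldp}. It assumes that the ensembles can be normalized and that
\begin{equation}\label{pos}
\langle Cu,u\rangle>0\quad\text{for every nonzero }u\in[0,\infty)^d\text{ with }\bigcap_{i:\,u_i>0}K_i\ne\emptyset .
\end{equation}
This holds in all the cases covered by \cite{BLW1}, and it holds for arbitrary sets if $C$ is positive definite. For continuous weights, the theorem says that {\it the LDP with rate function $E_Q-E_Q^*$ holds if and only if, for every $i$ and every open disc $D$,}
\begin{equation}\label{intro}
\liminf_{t\to0}\ \capa\big\{z\in\C:\ \nu_i\big(D\cap\Db(z,t)\big)\ge t^3\big\}\ \ge\ \capa(K_i\cap D).
\end{equation}
Here $\Db(z,t)$ is the closed disc with center $z$ and radius $t$. For the ``only if'' part, the numbers of particles should grow at most geometrically along the sequence of ensembles. The theorem also covers lower semicontinuous weights. In particular we obtain the LDP for Nikishin ensembles on touching or overlapping sets (Corollary \ref{nik}). On sets such as finite unions of continua, the strong Bernstein-Markov property turns out to be necessary (Corollary \ref{converse}). Hypothesis \eqref{pos} cannot be omitted: in Example \ref{neutral} the matrix is positive semidefinite, the sets are adjacent intervals, the $\nu_i$ are strong Bernstein-Markov measures, and no LDP holds with any rate function.

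Condition \eqref{intro} is a local form of the criterion $\Lambda^*$ of Stahl and Totik, which is sufficient for a measure with regular support to belong to the class $\Reg$ \cite[Theorem 4.2.3]{StTo}. Whether it is also necessary is recorded as unknown in \cite[Section 3]{BLPW} and in \cite{P}. Theorem \ref{reg} shows that it is. The centers $z$ must in general be allowed to leave the support (Example \ref{circle}), but this is not needed for supports such as finite unions of intervals.

The paper is organized as follows. Section 2 sets up the vector energy and splits the logarithmic kernel into scales, in the manner of Fefferman and de la Llave \cite{FL}. Section 3 contains the estimate that controls attraction: it bounds the short-range energy from below by the energies of disjoint clusters of bounded size. Using positivity of the energy for such a bound is an idea of Onsager \cite{O}; see \cite{GP} for the two-component plasma, and \cite{AS} for the finiteness of partition functions with general couplings. Section 4 reduces the lower bound to scalar integrals over small discs, and Section 5 compares these integrals with masses of discs. The LDP and its converse are proved in Section 6, and Section 7 gives applications and examples.

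\section{Vector equilibrium problems}

We write $I(\mu,\mu')=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu'(w)$ and $I(\mu)=I(\mu,\mu)$. For a Borel set $S$, let $\gamma(S)$ be the infimum of $I(\omega)$ over probability measures with compact support in $S$, so that $\capa S=e^{-\gamma(S)}$. Standard facts of potential theory are taken from \cite{R}.

Fix nonpolar compact sets $K_1,\dots,K_d$, which may intersect, and numbers $r_1,\dots,r_d>0$. Let $\MM_r(K)$ be the set of tuples $\mu=(\mu_1,\dots,\mu_d)$, where $\mu_i$ is a positive measure of mass $r_i$ on $K_i$. It is compact in the weak-* topology. Fix admissible weights $Q_i:K_i\to(-\infty,\infty]$; this means that $Q_i$ is lower semicontinuous and finite on a nonpolar set. Continuous weights are understood to be finite. For a real symmetric matrix $C$ put
$$E(\mu)=\sum_{i,j}c_{i,j}I(\mu_i,\mu_j),\qquad E_Q(\mu)=E(\mu)+2\sum_i\int Q_i\,d\mu_i,\qquad E_Q^*=\inf_{\MM_r(K)}E_Q,$$
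with $E(\mu)=+\infty$ if some $I(\mu_i)$ is infinite. We set $c_*=\max(1,\max|c_{i,j}|)$.

{\it Hypothesis \eqref{pos} is in force until Example \ref{neutral}.} It implies $c_{i,i}>0$, but it does not require $C$ to be positive semidefinite. It holds if $c_{i,i}>0$ and $c_{i,j}\ge0$ whenever $K_i\cap K_j\neq\emptyset$. It also follows from assumption (i) of \cite[Section 8]{BLW1}, namely that $C\ge0$ and that some $y$ in the range of $C$ has $y_iy_j>0$ whenever $K_i\cap K_j\ne\emptyset$. Indeed, $\langle Cu,u\rangle=0$ would then give $Cu=0$ and so $\langle y,u\rangle=0$, which is impossible for $u$ as in \eqref{pos}.

Finally, fix finite positive measures $\nu_i$ on $K_i$. Our theorems are unaffected by dilating the plane, adding constants to the weights, or multiplying the $\nu_i$ by constants. In the proofs we therefore assume
\begin{equation}\label{norm}
\diam(K_1\cup\dots\cup K_d)\le1/3,\qquad Q_i\ge0,\qquad\nu_i(K_i)\le1 .
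\end{equation}
In particular $\log(1/|z-w|)\ge1$ on these sets.

For $t>0$ let
$$\chi_t(x)=\frac4{\pi t^2}\,\mathrm{area}\big(\Db(0,t/2)\cap\Db(x,t/2)\big).$$
This function depends only on $|x|/t$, vanishes for $|x|\ge t$, and satisfies $\max(0,1-2|x|/t)\le\chi_t(x)\le1$. For $0<s<1$ write
$$\log\frac1{|x|}=g_s(x)+h_s(x),\qquad h_s(x)=\int_0^s\chi_t(x)\,\frac{dt}t\ge0 .$$
For $|x|\le s$ we have $g_s(x)=\log(1/s)+\int_{|x|/s}^1(1-\chi_1(u))\,du/u$. Thus $g_s$ is continuous on $\C$, nonnegative for $|x|\le1$, and increases to $\log(1/|x|)$ as $s\downarrow0$. For a tuple $\phi$ of continuous functions with $0\le\phi_i\le Q_i$, define the continuous functional
$$E^s_\phi(\mu)=\sum_{i,j}c_{i,j}\iint g_s(z-w)\,d\mu_i(z)\,d\mu_j(w)+2\sum_i\int\phi_i\,d\mu_i .$$

\begin{lemma}\label{coer}
There are $s_0\in(0,1)$ and $\kappa>0$ such that, for $t\le s_0$ and all finite positive measures $\tau_i$ on $K_i$ with sum $\bar\tau$,
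\begin{equation}\label{coereq}
\sum_{i,j}c_{i,j}\iint\chi_t(z-w)\,d\tau_i(z)\,d\tau_j(w)\ge\kappa\iint\chi_t(z-w)\,d\bar\tau(z)\,d\bar\tau(w).
\end{equation}
The functional $E^s_\phi$ increases as $s\le s_0$ decreases, and $E_Q=\sup_{s\le s_0,\,\phi}E^s_\phi$. In particular $E_Q$ is lower semicontinuous and $E_Q^*$ is finite and attained.
\end{lemma}

\begin{proof}
By compactness there is $s_0$ such that any of the $K_i$ that meet one closed disc of diameter $s_0$ have a common point. There is also $\kappa>0$ with $\langle Cu,u\rangle\ge\kappa(\sum u_i)^2$ for all $u$ as in \eqref{pos}. Apply this to $u_i(x)=\tau_i(\Db(x,t/2))$ and integrate in $x$ against area measure. This gives \eqref{coereq}.

Integrating \eqref{coereq} against $dt/t$ shows that, for $s<s'\le s_0$ and $\bar\mu=\sum\mu_i$,
$$E^s_\phi(\mu)-E^{s'}_\phi(\mu)\ge\kappa\iint(g_s-g_{s'})(z-w)\,d\bar\mu(z)\,d\bar\mu(w)\ge0 .$$
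If some $I(\mu_i)$ is infinite, this lower bound tends to $+\infty$ as $s\to0$. Otherwise all mutual energies are finite and monotone convergence applies to each term. Finally, each $Q_i$ is an increasing limit of continuous functions.
\end{proof}

\section{Discretization of the vector energy}

Let $m_k=(m_{1,k},\dots,m_{d,k})$ be tuples of positive integers such that
$$n_k:=\frac{m_{1,k}+\dots+m_{d,k}}{r_1+\dots+r_d}\uparrow\infty,\qquad \frac{m_{i,k}}{n_k}\to r_i .$$
We often write $n$ for $n_k$. A {\it particle} $a$ has a label $i(a)\in\{1,\dots,d\}$ and a position $z_a\in K_{i(a)}$. We abbreviate $c_{ab}=c_{i(a),i(b)}$ and $Q(z_a)=Q_{i(a)}(z_a)$, and we write $d\nu$ for $\prod_a d\nu_{i(a)}(z_a)$. For a finite set $P$ of particles put
$$H(P)=\sum_{a\ne b}c_{ab}\log\frac1{|z_a-z_b|},\quad H_s(P)=\sum_{a\ne b}c_{ab}h_s(z_a-z_b),\quad H^+_s(P)=\sum_{a\ne b}h_s(z_a-z_b),$$
the sums being over ordered pairs in $P$. Terms with $c_{ab}=0$ are omitted from the first two sums. Configurations in which two particles with $c_{ab}\neq0$ coincide are discarded from all integrals; they form a null set unless the $\nu_i$ have atoms.

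Let $X_k$ consist of $m_{i,k}$ particles of label $i$, for each $i$. The density and the empirical measure of \cite{BLW1} are
$$|VDM_k^Q|^2=\exp\Big(-H(X_k)-2\sum_{a\in X_k}\frac{m_{i(a),k}}{r_{i(a)}}Q(z_a)\Big),\qquad \mu^k_i=\frac{r_i}{m_{i,k}}\sum_{i(a)=i}\delta_{z_a}.$$
For a Borel set $G\subset\MM_r(K)$ put
$$\Gamma_k(G)=\int_{\{\mu^k\in G\}}|VDM_k^Q|^2\,d\nu,\qquad Z_k=\Gamma_k(\MM_r(K)),\qquad\sigma_k=\Gamma_k/Z_k .$$
The probability measures $\sigma_k$ are defined exactly when
\begin{equation}\label{exist}
0<Z_k<\infty\quad\text{for all }k .
\end{equation}

\begin{lemma}\label{sub}
Let $\nu_i'$ be finite measures on $K_i$ with infinite supports. If $\int e^{-H(X)}d\nu'<\infty$ for a finite set $X$ of particles, then $\int e^{-H(B)}d\nu'<\infty$ for every $B\subset X$.
\end{lemma}

\begin{proof}
Fix positions $(x_a)_{a\in B}$. For the other particles choose distinct points in the supports of their measures, different from all the $x_a$. On a small product neighborhood of this configuration, $H(X)-H(B)$ is bounded. Hence $e^{-H(B)}$ is integrable near $(x_a)_{a\in B}$, and we conclude by compactness.
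\end{proof}

The next inequality is deterministic and does not involve $\nu$.

\begin{proposition}\label{cluster}
There are constants $N_0$, $M_0$ and $\lambda\in(0,1]$ with the following property. Let $s\le s_0$, and let $X$ be a finite configuration in which no two particles with $c_{ab}\ne0$ coincide. Then there is a family $\mathcal B$ of disjoint subsets of $X$, called blocks, such that
\begin{enumerate}
\item each block has at most $N_0$ particles, and contains two particles with different labels at distance less than $s$;
\item if $R$ is the set of particles belonging to no block, then
$$H_s(X)\ge\sum_{B\in\mathcal B}H_s(B)+\lambda H_s^+(R)-M_0|X| .$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $P\subset X$ put
$$q(P)=\sum_{a\ne b}c_{ab},\qquad e_t(P)=\sum_{a\ne b}c_{ab}\chi_t(z_a-z_b),\qquad e_t^+(P)=\sum_{a\ne b}\chi_t(z_a-z_b).$$
Fix an integer $N_0\ge\max(2,4c_*/\kappa)$. On labelled sets of size at most $N_0$ the function $q$ takes finitely many values; let $q_0$ be the least positive one. Put $\lambda=\min(1,\kappa/2,q_0/N_0^2)$.

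A {\it $t$-cluster} is a connected component of the graph on $X$ that joins particles at distance less than $t$. A {\it cluster} is a $t$-cluster for some $t\in(0,s]$. Two clusters are nested or disjoint, so there are at most $2|X|$ of them. The blocks are the maximal elements among the clusters $P$ with $2\le|P|\le N_0$ and $q(P)\le0$. Since $c_{i,i}>0$, a block contains two different labels. As it is connected, the first assertion follows.

For a cluster $P$ with $|P|\le N_0$, set $\varepsilon_t(P)=2c_*N_0^2\diam(P)/t$ if $t\ge\diam(P)/N_0$, and $\varepsilon_t(P)=0$ otherwise. Then
\begin{equation}\label{eps}
|e_t(P)-q(P)|\le\varepsilon_t(P)\ \ \text{if }t\ge\frac{\diam P}{N_0},\qquad\qquad\int_0^\infty\varepsilon_t(P)\,\frac{dt}t\le2c_*N_0^3 .
\end{equation}

Fix $t\le s$. Particles in different $t$-clusters do not interact through $\chi_t$. Hence $e_t(X)-\sum_Be_t(B)-\lambda e_t^+(R)$ is the sum, over the $t$-clusters $P$, of
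$$f_t(P)=e_t(P)-\sum_{B\in\mathcal B}e_t(B\cap P)-\lambda e_t^+(R\cap P).$$
This vanishes if $P$ is a singleton or is contained in a block. For any other $P$, each block $B$ meeting $P$ is a proper subset of $P$. It is therefore a $t'$-cluster with $t'<t$, so $\diam B\le N_0t$, and \eqref{eps} gives $e_t(B)\le\varepsilon_t(B)$. It remains to bound $e_t(P)-\lambda e_t^+(R\cap P)$ for these $P$.

If $|P|\le N_0$, then $q(P)\ge q_0$, because $P$ is not contained in a block. By \eqref{eps},
$$e_t(P)-\lambda e_t^+(R\cap P)\ge q_0-\varepsilon_t(P)-\lambda N_0^2\ge-\varepsilon_t(P).$$
If $|P|>N_0$, put $\psi_a(t)=\sum_{b\in X}\chi_t(z_a-z_b)$, including the term $b=a$. By \eqref{coereq} applied to the counting measures of $P$,
$$e_t(P)-\lambda e_t^+(R\cap P)\ge\sum_{a\in P}\Big(\frac\kappa2\psi_a(t)-c_*\Big)\ge-c_*\,\#\{a\in P:\psi_a(t)<N_0/2\}.$$
Call $t$ {\it bad for $a$} if the $t$-cluster of $a$ has more than $N_0$ elements and $\psi_a(t)<N_0/2$. In that case at least $N_0$ particles lie within $N_0t$ of $z_a$, so $\psi_a(t')\ge N_0/2$ for all $t'\ge4N_0t$. Thus the set of bad $t$ for a given $a$ has measure at most $\log(4N_0)$ with respect to $dt/t$.

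Now integrate $\sum_Pf_t(P)$ over $(0,s]$ against $dt/t$. For each $t$, a given cluster contributes its error $\varepsilon_t$ at most once. The second assertion follows with $M_0=4c_*N_0^3+c_*\log(4N_0)$.
\end{proof}

Assume \eqref{exist}. Fix $k_0$ with all $m_{i,k_0}\ge N_0$, and put $p=2\max_i m_{i,k_0}/r_i$. The measures $e^{-pQ_i}\nu_i$ have infinite supports, since $c_{i,i}>0$ and $Z_k>0$ for all $k$. By Lemma \ref{sub}, there is therefore $M_1\ge1$ such that
\begin{equation}\label{block}
\int F_B\,d\nu\le M_1\quad\text{whenever }|B|\le N_0,\qquad\text{where }F_B=e^{-H(B)}\prod_{a\in B}e^{-pQ(z_a)} .
\end{equation}
Fix $s\le s_0$ and a continuous $\phi$ with $0\le\phi_i\le Q_i$. Since $g_s$ is bounded on the relevant distances, we have $H(X_k)-H_s(X_k)=n^2(E^s_0(\mu^k)+o(1))$ and $\sum_B|H(B)-H_s(B)|=O(n)$. Also $2m_{i,k}/r_i\ge n+p$ for large $k$. Proposition \ref{cluster} thus gives
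\begin{equation}\label{point}
|VDM_k^Q|^2\le e^{-n^2(E^s_\phi(\mu^k)+o(1))}\,\exp\Big(-n\sum_a(Q-\phi)(z_a)-\lambda H_s^+(R)\Big)\prod_{B\in\mathcal B}F_B ,
\end{equation}
where the $o(1)$ is uniform in the configuration.

\begin{proposition}\label{upper}
Assume \eqref{exist}. For every closed $G\subset\MM_r(K)$,
$$\limsup_{k\to\infty}n_k^{-2}\log\Gamma_k(G)\le-\inf_GE_Q .$$
\end{proposition}

\begin{proof}
The middle factor in \eqref{point} is at most $1$. There are at most $|X_k|^{|X_k|}$ possible families $\mathcal B$, and for each of them $\int\prod F_B\,d\nu\le M_1^{|X_k|}$ by \eqref{block}. So, for any Borel set $U$,
$$\limsup_{k\to\infty}n_k^{-2}\log\Gamma_k(U)\le-\inf_UE^s_\phi .$$
Let $J<\inf_GE_Q$. By Lemma \ref{coer}, each point of $G$ has a neighborhood on which some $E^s_\phi$ exceeds $J$. Finitely many of these neighborhoods cover $G$.
\end{proof}

\section{Approximation by separated measures}

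In this section we replace a measure of finite energy by many small pieces that lie in disjoint discs and have negligible total self-energy. Different species are placed in different discs, so attraction will play no role in the lower bound.

\begin{lemma}\label{sep}
Let $E_Q(\mu)<\infty$, let $G$ be an open neighborhood of $\mu$, and let $\epsilon>0$. There are finitely many measures $\omega_\alpha$, with labels $i(\alpha)$ and masses $w_\alpha>0$, open discs $D_\alpha$ of radius less than $\epsilon$ with disjoint closures, and real numbers $\ell_\alpha$, such that:
\begin{enumerate}
\item $\supp\omega_\alpha\subset D_\alpha\cap\supp\mu_{i(\alpha)}$ and $\sup_{\supp\omega_\alpha}Q_{i(\alpha)}<\ell_\alpha$;
\item $\tau_i:=\sum_{i(\alpha)=i}\omega_\alpha$ has mass $r_i$ and $I(\tau_i)<I(\mu_i)+\epsilon$;
\item $\sum_\alpha w_\alpha^2\le\sum_\alpha I(\omega_\alpha)<\epsilon$;
\item $\displaystyle\sum_{\alpha\ne\beta}w_\alpha w_\beta\sup_{z\in D_\alpha,\,w\in D_\beta}\Big(c_{i(\alpha),i(\beta)}\log\frac1{|z-w|}\Big)+2\sum_\alpha w_\alpha\ell_\alpha<E_Q(\mu)+\epsilon$;
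\item $G$ contains every $\mu'\in\MM_r(K)$ with $\mu'_{i(\alpha)}(\Db_\alpha)=w_\alpha$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of $\tau\in\MM_r(K)$ with $\tau_i\le18d\,\mu_i$ for all $i$. On $\mathcal D$ the functions $I(\tau_i,\tau_j)$ and $\int Q_i\,d\tau_i$ are continuous. Indeed, approximating the integrands by continuous functions in $L^1(\mu_i\times\mu_j)$ or $L^1(\mu_i)$ approximates these integrals uniformly on $\mathcal D$. We can therefore fix a finite Borel partition $\{Y\}$ of $\bigcup K_i$ so fine that every $\tau\in\mathcal D$ with $\tau_i(Y)=\mu_i(Y)$ for all $i,Y$ satisfies
$$E_Q(\tau)<E_Q(\mu)+\epsilon/2,\qquad I(\tau_i)<I(\mu_i)+\epsilon,$$
and lies in a fixed compact neighborhood of $\mu$ contained in $G$.

The $\mu_i$ have no atoms. By Lyapunov's convexity theorem, each $Y$ splits into $d$ Borel sets, each of which carries the fraction $1/d$ of every $\mu_i(Y)$. By Lusin's theorem we then find pairwise disjoint compact sets $L_{Y,i}\subset Y\cap\supp\mu_i$, with $\mu_i(L_{Y,i})\ge\mu_i(Y)/2d$, on which $Q_i$ is finite and continuous. Pairs $(Y,i)$ with $\mu_i(Y)=0$ are ignored.

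Take a grid of half-open squares of small side $\delta$, and divide the squares into nine classes according to their coordinates modulo $3$. For each $(Y,i)$, restrict $\mu_i|_{L_{Y,i}}$ to the class in which it has the largest mass, and rescale the result to have mass $\mu_i(Y)$. The nonzero restrictions of these measures to single squares are the $\omega_\alpha$. Let $D_\alpha$ be the disc of radius $\delta$ concentric with the square, and put $\ell_\alpha=\delta+\max_{\supp\omega_\alpha}Q_{i(\alpha)}$.

Then $\tau\in\mathcal D$ and $\tau_i(Y)=\mu_i(Y)$. For small $\delta$ the discs are at mutual distance at least $\delta$, and 1, 2 and 5 hold. Statement 3 follows from \eqref{norm} and
$$\sum_\alpha I(\omega_\alpha)\le(18d)^2\sum_i\iint_{|z-w|\le2\delta}\log\frac1{|z-w|}\,d\mu_i\,d\mu_i\longrightarrow0\qquad(\delta\to0).$$
For $\alpha\ne\beta$ and $(z,w),(z',w')\in D_\alpha\times D_\beta$, the distances $|z-w|$ and $|z'-w'|$ are at least $\delta$ and differ by at most $4\delta$. Their logarithms thus differ by at most $20\min(1,\delta/|z-w|)$. The integral of this function against $\tau_i\times\tau_j\le(18d)^2\mu_i\times\mu_j$ tends to $0$ with $\delta$. Together with the uniform continuity of $Q_i$ on $L_{Y,i}$, this shows that the left side of 4 is at most $E_Q(\tau)+o(1)$.
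\end{proof}

Write $|V_N|^2=\prod_{a\ne b}|z_a-z_b|$ for the squared Vandermonde determinant of $N$ points, and for a single measure $\eta$ put
$$y_N(\eta)=-\log\int|V_N|^2\,d\eta^N .$$
If $\eta$ has mass at most $1$ and support of diameter at most $1$, then $y_N(\eta)\in[0,\infty]$ is nondecreasing in $N$. Given a label $i(\alpha)$, a disc $D_\alpha$ and a level $\ell_\alpha$, we use the notation
\begin{equation}\label{cell}
S_\alpha=\{z\in K_{i(\alpha)}\cap D_\alpha:\ Q_{i(\alpha)}(z)<\ell_\alpha\},\qquad\eta_\alpha=\nu_{i(\alpha)}|_{S_\alpha}.
\end{equation}

\begin{proposition}\label{lower}
In the situation of Lemma \ref{sep}, choose integers $N_{\alpha,k}$ with $N_{\alpha,k}/n_k\to w_\alpha$ and $\sum_{i(\alpha)=i}N_{\alpha,k}=m_{i,k}$. Then for all large $k$,
$$-\log\Gamma_k(G)\le n_k^2\big(E_Q(\mu)+\epsilon\big)+c_*\sum_\alpha y_{N_{\alpha,k}}(\eta_\alpha).$$
\end{proposition}

\begin{proof}
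Restrict the integral to the configurations in which, for each $\alpha$, a prescribed group of $N_{\alpha,k}$ particles of label $i(\alpha)$ lies in $S_\alpha$. By 5 and compactness, all of these have $\mu^k\in G$ when $k$ is large. By 4, the weights and the interactions between different groups contribute a factor of at least $e^{-n^2(E_Q(\mu)+\epsilon)}$. Within a group of label $i$ we have $|V_N|^{2c_{i,i}}\ge|V_N|^{2c_*}$, and H\"older's inequality gives $\int|V_N|^{2c_*}d\eta_\alpha^N\ge e^{-c_*y_N(\eta_\alpha)}$.
\end{proof}

\section{Mass density and Bernstein-Markov properties}

In this section $\nu$ is a single finite measure with compact support. For $T,t>0$ define the compact set
$$A^T_t(\nu)=\{z\in\C:\ \nu(\Db(z,t))\ge t^T\}.$$
The effect of dilating the plane, or of multiplying $\nu$ by a constant, is absorbed by an arbitrarily small change in $T$. So we may again normalize as in \eqref{norm}. We first characterize regular measures, and then introduce the local condition needed for the LDP.

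\subsection{Regular measures}

\begin{lemma}\label{key}
Let $\nu$ be normalized, and suppose that $J<\infty$ and
\begin{equation}\label{keyhyp}
\nu^N\big\{|V_N|^2\ge e^{-JN^2}\big\}\ge e^{-o(N^2)}\qquad(N\to\infty).
\end{equation}
Let $W$ be either $\C$ or a finite union of nondegenerate continua containing $\supp\nu$. Then $\liminf_{t\to0}\capa(A^T_t(\nu)\cap W)\ge e^{-J}$ for every $T>2$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$, and for small $t$ put $N=\lceil\epsilon^{-1}\log(1/t)\rceil$. In a grid of side $t/4$, call a square {\it heavy} if its mass is at least $t^T$. The other squares have total mass $O(t^{T-2})$. Hence the configurations with more than $\epsilon N$ points outside the heavy squares have $\nu^N$-measure at most
$$2^N\,O(t^{T-2})^{\epsilon N}=\exp\big(-(T-2)\epsilon^2N^2+O(N)\big).$$
Compare this with \eqref{keyhyp}. For small $t$ there is a configuration in $\supp\nu$ with $|V_N|^2\ge e^{-JN^2}$, of which $N'\ge(1-\epsilon)N$ points $x_1,\dots,x_{N'}$ lie in heavy squares. Each disc $\Db(x_a,t/2)$ is contained in $A_t^T(\nu)$.

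The set $W\cap\Db(x_a,t/2)$ contains a continuum of diameter at least $t/2$, so its capacity is at least $t/8$. Let $\omega_a$ be its equilibrium measure. By Frostman's theorem, $I(\omega_a,\omega_b)\le\log(8/t)$ for all $a,b$. For $a\ne b$ it follows that
$$I(\omega_a,\omega_b)-\log\frac1{|x_a-x_b|}\le\begin{cases}\log16,&|x_a-x_b|\le2t,\\ 2t/|x_a-x_b|,&|x_a-x_b|>2t.\end{cases}$$
For small $t$ the right side is at most $\epsilon\log(1/|x_a-x_b|)$. The average of the $\omega_a$ is thus a probability measure on $A_t^T(\nu)\cap W$ with energy at most
$$\frac{(1+\epsilon)J}{(1-\epsilon)^2}+\frac{\log(8/t)}{(1-\epsilon)N}.$$
Let $t\to0$ and then $\epsilon\to0$.
\end{proof}

Let $P_N$ be the monic orthogonal polynomials of $\nu$. Recall from \cite{StTo} that $\nu\in\Reg$ means $\|P_N\|_{L^2(\nu)}^{1/N}\to\capa(\supp\nu)$. When the support is regular for the Dirichlet problem, this is equivalent to the Bernstein-Markov property \cite[Theorem 3.2.3]{StTo}.

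\begin{theorem}\label{reg}
Let $\nu$ have nonpolar compact support $K$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu\in\Reg$;
\item[(b)] $\lim_{t\to0}\capa A_t^T(\nu)=\capa K$ for some $T>0$;
\item[(c)] $\lim_{t\to0}\capa A_t^T(\nu)=\capa K$ for every $T>2$.
\end{enumerate}
If $K$ is a finite union of nondegenerate continua, $A_t^T(\nu)$ may be replaced by $A_t^T(\nu)\cap K$.
\end{theorem}

\begin{proof}
Since $A_t^T(\nu)$ lies within $t$ of $K$, we always have $\limsup\capa A_t^T(\nu)\le\capa K$. Assume (a). By Heine's formula,
$$\int|V_N|^2d\nu^N=N!\prod_{j<N}\|P_j\|_{L^2(\nu)}^2=e^{-(\gamma(K)+o(1))N^2}.$$
The maximum of $|V_N|^2$ on $K^N$ is also $e^{-(\gamma(K)+o(1))N^2}$. Hence \eqref{keyhyp} holds for every $J>\gamma(K)$. Lemma \ref{key} gives (c), and also its variant with $A_t^T(\nu)\cap K$. Clearly (c) implies (b).

That (b) implies (a) is \cite[Theorem 4.2.3]{StTo} when $K$ is regular; here is a proof for any $K$. Let $\omega_t$ be the equilibrium measure of $A_t^T(\nu)$. Any weak-* limit $\omega$ of these is a probability measure on $K$, so $\lim I(\omega_t)=\gamma(K)\le I(\omega)$. Along a sequence with $\omega_t\to\omega$, the integral $\iint h_s\,d\omega_t\,d\omega_t$ tends to $\gamma(K)-\iint g_s\,d\omega\,d\omega$, which is arbitrarily small for small $s$. It follows that
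$$(\omega_t\times\omega_t)\{|z-w|\le2\sqrt t\}=o\big(1/\log(1/t)\big).$$
Fix $\epsilon>0$ and take $t=e^{-\epsilon N}$. Let $U$ be the union of the open discs of radius $\sqrt t$ about the zeros of $P_N$. Splitting $U$ into $N$ pieces of diameter at most $2\sqrt t$ and using the Cauchy-Schwarz inequality, we get $\omega_t(U)^2\le N\cdot o(1/N)\to0$. Therefore $\capa(A_t^T(\nu)\setminus U)\to\capa K$. So some $x\in A_t^T(\nu)\setminus U$ has $|P_N(x)|\ge(\capa K-o(1))^N$. On $\Db(x,t)$, which has mass at least $t^T$, we have $|P_N|\ge(1-\sqrt t)^N|P_N(x)|$. Thus
$$\liminf\|P_N\|_{L^2(\nu)}^{1/N}\ge e^{-\epsilon T/2}\capa K.$$
Let $\epsilon\to0$. The bound $\limsup\|P_N\|_{L^2(\nu)}^{1/N}\le\capa K$ always holds, by comparison with Chebyshev polynomials.
\end{proof}

\subsection{Thick measures}

\begin{definition}
The measure $\nu$ is {\it thick} on a bounded Borel set $S$ if there is $T>0$ such that, for every open disc $D$,
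\begin{equation}\label{thick}
\liminf_{t\to0}\capa A_t^T(\nu|_{S\cap D})\ge\capa(S\cap D).
\end{equation}
In the vector setting, the triple $(K,\nu,Q)$ is {\it thick} if $\nu_i$ is thick on $\{z\in K_i:Q_i(z)<\ell\}$ for every $i$ and every real $\ell$.
\end{definition}

\begin{proposition}\label{equiv}
Suppose that $\diam S\le1/3$ and $\nu(S)\le1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu$ is thick on $S$;
\item[(b)] there is $M>0$ such that $\limsup_N N^{-2}y_N(\nu|_{S\cap D})\le M\gamma(S\cap D)$ for every open disc $D$;
\item[(c)] \eqref{thick} holds for every $T>2$ and every open set $D$.
\end{enumerate}
In this case one can take $M=11$.
\end{proposition}

\begin{proof}
Assume (a). Let $\eta=\nu|_{S\cap D}$ and $\gamma(S\cap D)<J<\infty$; note that $J\ge1$. Define $t$ by $4t=e^{-2JN}$. For large $N$ the set $A_t^T(\eta)$ has diameter at most $1$ and capacity at least $e^{-J}$. Its Fekete points of order $2N$ therefore satisfy
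$$\sum_{a\ne b}\log\frac1{|x_a-x_b|}\le4JN^2 .$$
At most $N$ unordered pairs of them are at distance less than $4t$. Deleting one point from each such pair, we keep $N$ points at mutual distance at least $4t$. If $z_a\in\Db(x_a,t)$ for these points, then $|z_a-z_b|\ge|x_a-x_b|/2$. Integrating over the product of these discs gives
$$y_N(\eta)\le4JN^2+N^2\log2+NT\log(1/t).$$
This proves (b) with $M=5+2T$.

Assume (b), and let $D$ be open. Let $\omega$ be a probability measure of finite energy with compact support in $S\cap D$. Apply Lemma \ref{sep} to $\omega$ with $d=1$, $C=(1)$, $K=\supp\omega$ and $Q=0$, taking $\epsilon$ so small that all $D_\alpha\subset D$. Write $N=\sum N_\alpha$ with $N_\alpha/N\to w_\alpha$. On $\prod_\alpha(S\cap D_\alpha)^{N_\alpha}$ let $f\le1$ be the product of the factors $|V_{N_\alpha}|^2$. Since $w_\alpha^2\gamma(S\cap D_\alpha)\le I(\omega_\alpha)$, (b) gives $\int f\,d\nu^N\ge2e^{-M\epsilon N^2}$ for large $N$. So $f\ge e^{-M\epsilon N^2}$ on a set of measure at least $e^{-M\epsilon N^2}$. On that set, statement 4 of the lemma yields
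$$|V_N|^2\ge e^{-(I(\omega)+(M+1)\epsilon)N^2}.$$
As $\epsilon$ is arbitrary, $\nu|_{S\cap D}$ satisfies \eqref{keyhyp} for every $J>I(\omega)$. Lemma \ref{key} now gives (c).

Finally, (c) implies (a) with $T=3$, and hence (b) with $M=11$.
\end{proof}

By (c), thickness passes to relatively open subsets. So {\it for continuous weights, $(K,\nu,Q)$ is thick if and only if each $\nu_i$ is thick on $K_i$}, which is condition \eqref{intro}.

Recall that $\nu$ is a {\it strong Bernstein-Markov measure} on a compact set $K$ if, for every continuous $Q$,
$$\|Pe^{-NQ}\|_K\le e^{o(N)}\|Pe^{-NQ}\|_{L^2(\nu)}$$
uniformly over polynomials $P$ of degree at most $N$. The strong rational Bernstein-Markov property of \cite{BLW1} implies this one.

\begin{proposition}\label{bm}
Let $\nu$ be a finite measure on a nonpolar compact set $K$.
\begin{enumerate}
\item If there is $T$ such that quasi-every $z\in K$ satisfies $\nu(\Db(z,t))\ge t^T$ for all $t<t(z)$, then $\nu$ is thick on $K$.
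\item If $\nu$ is a strong Bernstein-Markov measure, then it is thick on $K$.
\item If $K$ is non-thin at each of its points, the converse of 2 holds.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Consider the points of $K\cap D$ at distance more than $1/j$ from $\partial D$ at which the inequality holds for all $t\le1/j$. They lie in $A_t^T(\nu|_D)$ for $t\le1/j$. As $j\to\infty$ these Borel sets increase to $K\cap D$ minus a polar set.

2. Let $L\subset K\cap D$ be compact and nonpolar. Take $Q\ge0$ continuous, equal to $0$ on $L$ and to $2\gamma(L)$ outside $D$. If $P$ is monic of degree $N$ with zeros in $K$, then $|P|\le1$ on $K$ and
$$e^{-2N\gamma(L)}\le\|Pe^{-NQ}\|_K^2\le e^{o(N)}\Big(\int_D|P|^2d\nu+e^{-4N\gamma(L)}\Big).$$
So $\int_D|P|^2d\nu\ge e^{-2N\gamma(L)-o(N)}$ for large $N$. In particular $\nu|_D$ has infinite support, and integrating out one variable gives $y_{N+1}(\nu|_D)\le y_N(\nu|_D)+2N\gamma(L)+o(N)$. Summing over $N$, we obtain (b) of Proposition \ref{equiv} with $M=1$.

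3. Let $P$ run through a sequence of nonzero polynomials of degree at most $N\to\infty$, and let $|P|e^{-NQ}$ attain its maximum on $K$ at $x_N$. Passing to a subsequence, assume $x_N\to x$. Choose a disc $D$ centered at $x$ on which $Q$ oscillates by less than $\epsilon$, and with $\capa(K\cap D)=\capa(K\cap\Db)$; by monotonicity the last condition excludes only countably many radii.

By \eqref{thick}, the support of $\nu|_D$ has the same capacity as $K\cap\Db$. So it has the same Green function $g$ with pole at infinity, and $\nu|_D\in\Reg$ by Theorem \ref{reg}. Non-thinness gives $g(x)=0$. For a regular measure $\eta$ one has
$$\limsup\big(|P(x_N)|/\|P\|_{L^2(\eta)}\big)^{1/N}\le e^{g(x)}\qquad\text{whenever }x_N\to x,$$
by \cite[Theorem 3.2.1]{StTo}. Hence $\|Pe^{-NQ}\|_K\le e^{\epsilon N+o(N)}\|Pe^{-NQ}\|_{L^2(\nu)}$ along the subsequence, and $\epsilon$ is arbitrary.
\end{proof}

\section{Large deviation principle}

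We return to the vector setting. Recall \cite{DZ} that $\{\sigma_k\}$ satisfies an LDP with speed $n_k^2$ and rate function $\mathcal I$ if $\limsup n_k^{-2}\log\sigma_k(G)\le-\inf_G\mathcal I$ for closed $G$, and $\liminf n_k^{-2}\log\sigma_k(G)\ge-\inf_G\mathcal I$ for open $G$.

\begin{theorem}\label{ldp}
Let $K_1,\dots,K_d\subset\C$ be nonpolar compact sets, with admissible weights $Q_i$ and finite measures $\nu_i$. Let $C$ be a real symmetric matrix satisfying \eqref{pos}, and suppose that $0<Z_k<\infty$ for all $k$. Consider the statements:
\begin{enumerate}
\item[(a)] $(K,\nu,Q)$ is thick;
\item[(b)] $\{\sigma_k\}$ satisfies an LDP with speed $n_k^2$ and good rate function $E_Q-E_Q^*$;
\item[(c)] (b) holds and $n_k^{-2}\log Z_k\to-E_Q^*$.
\end{enumerate}
Then (a) implies (c). If $\sup_k n_{k+1}/n_k<\infty$, then (c) implies (a). If in addition the weights are continuous, the three statements are equivalent.
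\end{theorem}

\begin{remark}
By Proposition \ref{bm}, the theorem contains the LDP of \cite{BLW1}. (The speed is printed there with an extra factor $1/2$; our normalization agrees with Proposition 4.14 of that paper and with \cite{BLW2}.) Condition (a) does not involve $C$, $r$ or $\{m_k\}$. For continuous weights it does not involve $Q$ either. Thus the LDP for one such ensemble with $n_{k+1}/n_k$ bounded implies the LDP for all others with the same sets and measures, provided that they satisfy \eqref{pos} and \eqref{exist}.
\end{remark}

\begin{proof}[Proof that (a) implies (c)]
Let $G$ be open and let $\mu\in G$ have $E_Q(\mu)<\infty$. Apply Lemma \ref{sep}. Since $\supp\omega_\alpha\subset S_\alpha$, Proposition \ref{equiv} gives
$$\limsup_k n_k^{-2}y_{N_{\alpha,k}}(\eta_\alpha)\le11w_\alpha^2\gamma(S_\alpha)\le11I(\omega_\alpha).$$
By Proposition \ref{lower}, $\liminf n_k^{-2}\log\Gamma_k(G)\ge-E_Q(\mu)-(1+11c_*)\epsilon$. Hence
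$$\liminf_k n_k^{-2}\log\Gamma_k(G)\ge-\inf_GE_Q.$$
Proposition \ref{upper} is the matching upper bound. Taking $G=\MM_r(K)$ gives the limit for $Z_k$, and dividing by $Z_k$ gives the LDP. The rate function is good by Lemma \ref{coer} and the compactness of $\MM_r(K)$.
\end{proof}

For the converse, put
$$\xi_k=-\log Z_k-n_k^2E_Q^* .$$
Proposition \ref{upper} gives $\liminf\xi_k/n_k^2\ge0$. We need a counterpart of Proposition \ref{lower}.

\begin{lemma}\label{back}
Assume (b), and assume either that the weights are continuous or that $\xi_k=o(n_k^2)$. Let $\omega_\alpha$ be finitely many measures of finite energy, with labels $i(\alpha)$, masses $w_\alpha>0$ and disjoint supports, whose sums by label form an element $\tau$ of $\MM_r(K)$. Let $D_\alpha$ be any open disc containing $\supp\omega_\alpha$, and let $\ell_\alpha>\sup_{\supp\omega_\alpha}Q_{i(\alpha)}$. Then, with the notation \eqref{cell},
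$$\sum_\alpha y_{\lfloor w_\alpha n_k/2\rfloor}(\eta_\alpha)\le\frac{\xi_k}\lambda+n_k^2\Big(\sum_\alpha I(\omega_\alpha)+o(1)\Big).$$
\end{lemma}

\begin{proof}
Let $w=\min w_\alpha$. Choose $\vartheta>0$ with $Q_{i(\alpha)}<\ell_\alpha-\vartheta$ on $\supp\omega_\alpha$ for all $\alpha$, and let $0<\epsilon<\vartheta w/10$. By Lemma \ref{coer} we can choose $\phi$ and $s\le s_0$ such that $E^s_\phi(\tau)>E_Q(\tau)-\epsilon$ and the supports are at mutual distance more than $3s$. If the weights are continuous we take $\phi=Q$.

Let $U_\alpha$ be the set of points of $K_{i(\alpha)}\cap D_\alpha$ at distance less than $s$ from $\supp\omega_\alpha$ at which $\phi_{i(\alpha)}<\ell_\alpha-\vartheta$. It is relatively open in $K_{i(\alpha)}$ and contains $\supp\omega_\alpha$. The $U_\alpha$ are at mutual distance more than $s$. Let $X^\alpha$ be the set of particles of label $i(\alpha)$ in $U_\alpha$, and call a particle {\it stray} if it belongs to no $X^\alpha$. There is an open neighborhood $G$ of $\tau$ such that, for large $k$, every configuration with $\mu^k\in G$ satisfies:
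\begin{enumerate}
\item $E^s_\phi(\mu^k)>E_Q(\tau)-\epsilon$;
\item $|X^\alpha|\ge9w_\alpha n/10$ for all $\alpha$, and there are at most $wn/(10N_0)$ strays;
\item $\sum_\alpha\sum_{a,b\in X^\alpha}g_s(z_a-z_b)\le n^2\big(\sum_\alpha I(\omega_\alpha)+\epsilon\big)$.
\end{enumerate}
Here 2 uses the lower semicontinuity of the mass of $U_\alpha$, and 3 uses the upper semicontinuity of the integral of $g_s\ge0$ over $\overline U_\alpha\times\overline U_\alpha$. By (b),
\begin{equation}\label{ldplow}
\Gamma_k(G)\ge\exp\big(-\xi_k-n^2(E_Q(\tau)+o(1))\big).
\end{equation}

We bound $\Gamma_k(G)$ from above using \eqref{point}. Call a particle $a\in X^\alpha$ {\it high} if $z_a\notin S_\alpha$; then $(Q-\phi)(z_a)>\vartheta$. As in Proposition \ref{upper}, the configurations with more than $wn/10$ high particles contribute at most
$$\exp\big(-n^2(E_Q(\tau)-\epsilon+\vartheta w/10+o(1))\big).$$
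If $\xi_k=o(n^2)$, this is negligible compared with \eqref{ldplow}. If the weights are continuous, there are no high particles at all.

Consider the remaining configurations. By the first assertion of Proposition \ref{cluster}, each block contains a stray. So the blocks contain at most $wn/10$ particles in total. Hence $R\cap X^\alpha$ contains a set $R^\alpha$ of $N_\alpha=\lfloor w_\alpha n/2\rfloor$ particles lying in $S_\alpha$. Since $h_s\ge0$ and $g_s\ge0$, condition 3 gives
$$e^{-\lambda H_s^+(R)}\le\exp\Big(\lambda n^2\Big(\sum_\alpha I(\omega_\alpha)+\epsilon\Big)\Big)\prod_\alpha|V_{N_\alpha}(R^\alpha)|^{2\lambda}.$$
There are $e^{O(n\log n)}$ choices for the blocks and the sets $R^\alpha$. For each choice these sets are disjoint, so the integral factors. We use \eqref{block} for the blocks, and H\"older's inequality $\int|V_N|^{2\lambda}d\eta_\alpha^N\le e^{-\lambda y_N(\eta_\alpha)}$ for the $R^\alpha$. The total contribution is at most
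$$\exp\Big(-n^2\big(E_Q(\tau)-2\epsilon+o(1)\big)+\lambda n^2\sum_\alpha I(\omega_\alpha)-\lambda\sum_\alpha y_{N_\alpha}(\eta_\alpha)\Big).$$
Compare this with \eqref{ldplow} and let $\epsilon\to0$.
\end{proof}

In the rest of the proof, $\rho\ge1$ is such that $n_{k+1}\le\rho n_k$ for all $k$.

\begin{proof}[Proof that (c) implies (a)]
Fix $i$, $\ell$ and a disc $D$ such that $S=\{z\in K_i\cap D:Q_i(z)<\ell\}$ is nonpolar. Let $\omega$ be a probability measure of finite energy with compact support in $S$, on which $\sup Q_i<\ell$. The sets $\{Q_i\le\ell-1/j\}$ are closed and exhaust $\{Q_i<\ell\}$, so $I(\omega)$ can be taken arbitrarily close to $\gamma(S)$.

Choose $\mu$ with $E_Q(\mu)<\infty$ and $\mu_i=r_i\omega$, and apply Lemma \ref{sep}. Merge all the pieces of label $i$ into the single piece $\tau_i$, and attach to it the disc $D$ and the level $\ell$. The energies of the resulting pieces add up to at most $r_i^2I(\omega)+2\epsilon$. Apply Lemma \ref{back}, drop the nonnegative terms coming from the other labels, and let $\epsilon\to0$. We obtain
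$$\limsup_k n_k^{-2}y_{\lfloor r_in_k/2\rfloor}(\nu_i|_S)\le r_i^2I(\omega).$$
Given a large $N$, the least $k$ with $r_in_k/2\ge N$ satisfies $r_in_k\le2\rho N$. Since $y_N$ is nondecreasing in $N$, it follows that $\limsup_N N^{-2}y_N(\nu_i|_S)\le4\rho^2\gamma(S)$. This is condition (b) of Proposition \ref{equiv}.
\end{proof}

\begin{proof}[Proof that (b) implies (c) for continuous weights]
We must show that $\xi_k=o(n_k^2)$. The point is that $\xi_k$ grows at most linearly when the number of particles is multiplied by a constant. Precisely, we claim that for each fixed integer $L\ge8$,
\begin{equation}\label{rec}
\xi_l\le\frac{c_*L}\lambda\,\xi_k+o(n_k^2)\qquad\text{as }k\to\infty,\text{ uniformly for }n_k\le n_l\le Ln_k/8 .
\end{equation}

Apply Lemma \ref{sep} to a minimizer of $E_Q$, with $G=\MM_r(K)$ and $\sqrt\epsilon\le\min_i r_i/2L$. Then $w_\alpha\le r_{i(\alpha)}/2L$ for all $\alpha$. We can therefore split the pieces into $L$ groups so that, in each group, the pieces of label $i$ have total mass between $r_i/2L$ and $2r_i/L$. Within a group, multiply the pieces of label $i$ by the factor in $[L/2,2L]$ that makes their total mass $r_i$. Lemma \ref{back} applies to each rescaled group. The new masses $w'_\alpha$ satisfy $w'_\alpha n_k/2\ge2w_\alpha n_l\ge N_{\alpha,l}$ for large $k$. Summing over the groups and using the monotonicity of $y_N$, we get
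$$\sum_\alpha y_{N_{\alpha,l}}(\eta_\alpha)\le\frac L\lambda\,\xi_k+n_k^2\big(4L^2\epsilon+o(1)\big).$$
Proposition \ref{lower} gives $\xi_l\le\epsilon n_l^2+c_*\sum_\alpha y_{N_{\alpha,l}}(\eta_\alpha)$. Since $\epsilon$ is arbitrary, \eqref{rec} follows.

Now fix $L\ge128c_*\rho^2/\lambda$. For large $l$, let $k=k(l)$ be the least index with $n_k\ge8n_l/L$. Then $n_k\le8\rho n_l/L<n_l$, so $k(l)<l$; also $k(l)\to\infty$. By \eqref{rec}, the finite numbers $x_l=\max(\xi_l,0)/n_l^2$ satisfy
$$x_l\le\tfrac12x_{k(l)}+o(1).$$
By induction they are bounded, and then $\limsup x_l\le\frac12\limsup x_l$. So $x_l\to0$. This completes the proof of Theorem \ref{ldp}.
\end{proof}

Combining the theorem with Proposition \ref{bm} gives a converse to the result of \cite{BLW1}.

\begin{corollary}\label{converse}
Assume \eqref{pos} and \eqref{exist}, that the weights are continuous, and that $n_{k+1}/n_k$ is bounded. Suppose each $K_i$ is non-thin at each of its points, as is the case for a finite union of nondegenerate continua. Then the LDP with rate function $E_Q-E_Q^*$ holds if and only if each $\nu_i$ is a strong Bernstein-Markov measure on $K_i$.
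\end{corollary}

\section{Intersecting sets and sharpness of the hypotheses}

The Nikishin matrix has $c_{i,i}=1$, $c_{i,j}=-1/2$ for $|i-j|=1$, and all other entries zero. It is positive definite, so \eqref{pos} holds for arbitrary sets. The finiteness of $Z_k$ reduces to a single integral.

\begin{corollary}\label{nik}
Let $C$ be the Nikishin matrix with $d\ge2$, let $(K,\nu,Q)$ be thick, and suppose that
$$\Theta=\int\frac{d\nu_1(z_1)\cdots d\nu_d(z_d)}{|z_1-z_2|\cdots|z_{d-1}-z_d|}<\infty .$$
Then $0<Z_k<\infty$ for all $k$, and conclusion (c) of Theorem \ref{ldp} holds.
\end{corollary}

\begin{proof}
We use Cauchy's determinant, as is classical for the two-component plasma \cite{DL}. With $N$ particles $\mathbf z_i=(z_{i,1},\dots,z_{i,N})$ of each label $i$,
$$e^{-H}=|V_N(\mathbf z_1)|\,|V_N(\mathbf z_d)|\prod_{i<d}\Big|\det\Big(\frac1{z_{i,a}-z_{i+1,b}}\Big)_{a,b}\Big| .$$
Expanding the determinants gives $\int e^{-H}d\nu\le(N!)^{d-1}\Theta^N$ under \eqref{norm}. Thickness implies that $\nu_i$ restricted to $\{Q_i<\infty\}$ has infinite support. Hence $Z_k>0$, and Lemma \ref{sub} gives $Z_k<\infty$.
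\end{proof}

For continuous weights, the corollary applies to Lebesgue measure on real intervals whenever consecutive intervals have disjoint interiors. In that case $\Theta<\infty$ by Hilbert's inequality. It also applies to area measure on closed discs in any position, including $K_1=\dots=K_d$. Thickness follows in both cases from part 1 of Proposition \ref{bm}.

\begin{remark}
Unbounded closed sets that omit a common point, say $0$, reduce to compact ones when $m_k=n_kr$. The substitution $\zeta=1/z$ turns the ensemble into one of the same form, with weights $Q_i(z)-(Cr)_i\log|z|$ and measures $|z|^{-2c_{i,i}}d\nu_i(z)$. Suppose that these measures are finite and that these weights are bounded below, as in the weakly admissible problems of \cite{HK1}. We extend the weights to $\zeta=0$ by lower semicontinuity, and Theorem \ref{ldp} applies to the transformed ensemble.
\end{remark}

We now turn to hypothesis \eqref{pos}. Suppose that it fails for some $u$, and that the sets $K_i$ with $u_i>0$ have a common interior point. Put a small fixed multiple of $u_i$ times normalized arclength on a circle shrinking to that point, and keep the remaining mass fixed elsewhere. Then $E$ stays bounded above while the limit has atoms. So $E$ is not lower semicontinuous and cannot give a rate function. One might hope that a modified rate function would still work for positive semidefinite $C$. This is false, even for two adjacent intervals.

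\begin{example}\label{neutral}
Let $K_1=[-1,0]$, $K_2=[0,1]$, $Q=0$, and $c_{i,j}=v_iv_j$ with $v=(1,-\sqrt2)$. Let $r=(\sqrt2,1)$ and $m_k=(\lceil k\sqrt2\rceil,k)$, so that $n_k/k\to1$. {\it There are absolutely continuous strong Bernstein-Markov measures $\nu_1,\nu_2$ such that $0<Z_k<\infty$ for all $k$, but $\{\sigma_k\}$ satisfies no LDP with speed $n_k^2$.}

Write $|z|=e^{-x}$. For a step function $\theta:[0,\infty)\to[0,1/2]$ tending to $0$, to be chosen below, put
$$d\nu_i=\exp\Big(-v_i^2x+2v_i\int_0^x\theta\Big)\frac{dx}{(1+x)^2}.$$
These measures are finite, and their densities in $z$ are bounded below by a multiple of $|z|^3$. By Proposition \ref{bm} they are strong Bernstein-Markov measures.

We have $|z_a-z_b|\le\max(|z_a|,|z_b|)$ for equal labels, and the reverse inequality for different labels. Let $q(x)=\sum_{x_a>x}v_{i(a)}$ be the charge within distance $e^{-x}$ of the origin. Then
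\begin{equation}\label{charge}
e^{-H(X_k)}d\nu\le\exp\Big(\int_0^\infty(2\theta q-q^2)\,dx\Big)\prod_a\frac{dx_a}{(1+x_a)^2}.
\end{equation}
Let $q_k=\lceil k\sqrt2\rceil-k\sqrt2>0$ be the total charge, and let $\delta_k$ be the least absolute value of the charge of a nonempty subset of $X_k$. Then $0<\delta_k\le q_k<1$, the $\delta_k$ are nonincreasing, and $\liminf q_k=0$. The integrand $2\theta q-q^2$ is at most $\theta^2$, and it is nonpositive wherever $\theta\le\delta_k/2$. In particular every $Z_k$ is finite.

We choose $1=b_0<b_1<\cdots$ tending to infinity, and integers $l_1<k_1<l_2<k_2<\cdots$. We set $\theta=0$ on $[0,1)$ and $\theta=q_{k_j}$ on $[b_{j-1},b_j)$. Given $b_{j-1}$, take $l_j\ge b_{j-1}$, and then $k_j>l_j$ with $q_{k_j}\le\delta_{l_j}/2$. Whatever the later choices of this kind, $\theta\le\delta_{l_j}/2$ on $[b_{j-1},\infty)$ and $\theta\le\delta_{k_j}/2$ on $[b_j,\infty)$. By \eqref{charge}, $Z_{l_j}\le e^{l_j}$.

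It remains to choose $b_j$. Write $k=k_j$. Placing all the $x_a$ in $[b_j,b_j+1]$ and using the homogeneity of $e^{-H}$, we get
$$Z_k\ge c_j\,b_j^{-2|X_k|}\,e^{q_k^2b_j},$$
where $c_j>0$ does not depend on $b_j$ or on later choices. Let $G$ be the open set of $\mu$ with $\mu_2((1/e,1])>0$. If $\mu^k\in G$, then $|q(x)-q_k|\ge\delta_k$ for $x\ge1$. Hence $2\theta q-q^2\le q_k^2-\delta_k^2$ on $[b_{j-1},b_j)$, and \eqref{charge} gives
$$\Gamma_k(G)\le\exp\big(b_{j-1}+(q_k^2-\delta_k^2)b_j\big).$$
So we can take $b_j\ge b_{j-1}+1$ so large that $\sigma_{k_j}(G)\le e^{-k_j^3}$.

Let $G'\subset G$ be the closed set of $\mu$ supported in $\{|z|\ge1/2\}$. There the $\nu_i$ have bounded positive densities, so Jensen's inequality gives $\Gamma_k(G')\ge e^{-O(k^2)}$ for all $k$. Thus $\sigma_{l_j}(G')\ge e^{-O(l_j^2)}$. An LDP with rate function $\mathcal I$ would now give the contradiction
$$-\infty<\limsup_k n_k^{-2}\log\sigma_k(G')\le-\inf_{G'}\mathcal I\le-\inf_G\mathcal I\le\liminf_k n_k^{-2}\log\sigma_k(G)=-\infty .$$
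\end{example}

Our last example accounts for two features of Theorems \ref{reg} and \ref{ldp}.

\begin{example}\label{circle}
For $j\ge3$, put mass $j^{-3}$ at each of the $j$ points $(1-1/\log j)\zeta$ with $\zeta^j=1$, and let $\nu$ be the sum of all these masses. Its support $K$ is the union of the unit circle and a countable set of isolated points. The Green function of $K$ is $\log^+|z|$, so $K$ is regular.

Take $j=\lceil4/t\rceil$ with $t$ small. Every point of the circle of radius $1-1/\log j$ is then within $t$ of an atom of mass at least $t^4$. As these circles approach the unit circle, $\nu$ is thick on $K$, and $\nu\in\Reg$ by Theorem \ref{reg}. On the other hand, for $|z|=1$ we have $\nu(\Db(z,t))\le\sum_{j\ge e^{1/t}}j^{-2}$. So, for any $T$, the set $A_t^T(\nu)\cap K$ is countable when $t$ is small. Hence the version of $\Lambda^*$ with centers confined to $K$ is not necessary for the Bernstein-Markov property on a general regular set.

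Now let $d=1$, $C=(1)$, $r=1$ and $m_k=k$. Let $Q=0$ on the unit circle and $Q=1$ at the isolated points. This weight is admissible. It is constant $\nu$-almost everywhere, and it vanishes almost everywhere for every measure of finite energy on $K$. So $\sigma_k$ and $E_Q$ are the same as for the zero weight, and the LDP holds. But $\nu\{Q<1\}=0$, so $(K,\nu,Q)$ is not thick. For discontinuous weights, statement (b) of Theorem \ref{ldp} therefore does not imply (a).
\end{example}

\end{document}
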